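\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\PA{\mbox{$\mathbb{P}$\rm A}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\del{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Optimal regularity for projectively Anosov flows]{The optimal regularity in the classification of projectively Anosov flows on three-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth projectively Anosov flows on closed three-dimensional manifolds whose invariant plane fields are $C^{1+\alpha}$ for every $\alpha<1$. Such a flow is a volume-preserving Anosov flow, an Anosov flow with smooth weak foliations, or a finite union of $\TT^2\times I$-models. No fixed exponent $\alpha<1$ suffices.
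\end{abstract}
\maketitle

\section{Introduction}

Projectively Anosov flows are the flows tangent to two transverse contact structures of opposite signs. They were introduced by Mitsumatsu \cite{Mi} and by Eliashberg and Thurston \cite{ET}, and they include all three-dimensional Anosov flows.

In dynamical terms, a non-singular flow $\Phi=\{\Phi^t\}$ on a closed three-manifold $M$ is \emph{projectively Anosov} (a $\PA$ flow) if it preserves two continuous plane fields $E^s$ and $E^u$ which meet along the flow direction $T\Phi$, and the induced flow $N\Phi$ on $TM/T\Phi$ satisfies
\[
\|N\Phi^t|_{(E^s/T\Phi)(z)}\|\le Ce^{-ct}\,\|N\Phi^t|_{(E^u/T\Phi)(z)}\|\qquad(z\in M,\ t\ge0)
\]
for some $C,c>0$. The pair $(E^s,E^u)$ is called the $\PA$ \emph{splitting}.

Two families with smooth splitting are known. The Anosov flows among them were classified by Ghys \cite{Gh}. The other family is built from Noda's $\TT^2\times I$-models \cite{No}, for which we use the following normal form. For a lattice $L\subset\RR^2$, consider on $(\RR^2/L)\times[0,1]$, with coordinates $(x,y,r)$, the plane fields
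\begin{equation}\label{eq:model}
E^u=\ker(dr-r\,dx),\qquad E^s=\ker(dr+(1-r)\,dy).
\end{equation}
Their intersection is linear on the boundary tori and transverse to the other level tori. A $\PA$ flow is a \emph{finite union of $\TT^2\times I$-models} if finitely many invariant tori cut $M$ into pieces on each of which the splitting is $C^1$-diffeomorphic to one of the form \eqref{eq:model}.

Noda and Tsuboi showed that there are no further examples on torus bundles and Seifert manifolds \cite{No,No2,NT,Ts}. Asaoka proved this on all manifolds, first for \emph{non-degenerate} flows, whose closed orbits are all hyperbolic \cite{As1}, and then in general.

\begin{thm}[\cite{As2}]\label{thm:asaoka}
A $\PA$ flow with a $C^2$ splitting on a closed connected three-manifold is Anosov or a finite union of $\TT^2\times I$-models.
\end{thm}

The $C^2$ hypothesis excludes most Anosov flows, even volume-preserving ones. The latter do have a splitting of class $C^{2-}$, by which we mean $C^{1+\alpha}$ for every $\alpha<1$ \cite{HK}. The proofs in \cite{As1,As2} use the structure theory of $C^2$ foliations, which is not available in this class; for instance, it contains Denjoy counterexamples. We show that the classification nevertheless holds in the class $C^{2-}$, and in no larger H\"older class.

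\begin{thm}\label{thm:main}
Let $\Phi$ be a $C^\infty$ $\PA$ flow on a closed connected three-manifold, with a splitting of class $C^{2-}$. Then one of the following holds.
\begin{enumerate}
\item $\Phi$ is Anosov and preserves a smooth volume.
\item $\Phi$ is Anosov and its splitting is $C^\infty$.
\item On the finite cover where $E^s/T\Phi$ and $E^u/T\Phi$ become orientable, $\Phi$ is a finite union of $\TT^2\times I$-models.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
For every $\alpha<1$ there is a non-degenerate $C^\infty$ $\PA$ flow on a torus bundle, with $E^s$ of class $C^\infty$ and $E^u$ of class $C^{1+\alpha}$, which has a repelling closed orbit. It satisfies none of \textup{(1)--(3)}.
\end{thm}

Theorem \ref{thm:main} assumes nothing about closed orbits. It does ask for a smooth flow, whereas \cite{As2} allows $C^2$ flows. The examples of Theorem \ref{thm:sharp} are derived-from-Anosov flows. That such flows are projectively Anosov goes back to \cite{ET}, and the regularity of their bundles is studied in \cite{Ho}. The point here is that the exponent can be brought arbitrarily close to $2$.

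The proof of Theorem \ref{thm:main} is organized as follows. In Subsection \ref{sec:volume}, we show that (1) holds unless almost every orbit contracts volume exponentially. Subsection \ref{sec:return} gives a distortion estimate for first returns, in the spirit of Ma\~n\'e \cite{Ma} and Pujals and Sambarino \cite{PS}. Subsection \ref{sec:rigid} is the key step: volume contraction and $C^{2-}$ regularity force the holonomy to be affine or projective. For Anosov flows, transverse projective structures were obtained by Ghys \cite{Gh} from $C^2$ regularity, and rigidity from excess regularity is a familiar theme \cite{HK,Has,XZ,GLR}. In Subsection \ref{sec:closed}, we deduce that every closed orbit is a hyperbolic saddle or lies on a compact leaf. Subsection \ref{sec:end} concludes, using a theorem of Arroyo and Rodriguez Hertz \cite{AR} as in \cite{As1}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:example}.

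\section{Proof of Theorem \ref{thm:main}}

\subsection{Cocycles and charts}
Let $X$ generate $\Phi$. Conclusions (1) and (2) descend from finite covers, so we assume that $E^s/T\Phi$ and $E^u/T\Phi$ are orientable. The plane fields are $C^1$ and invariant, so they generate foliations $\cF^s$ and $\cF^u$. Every statement below has a counterpart for the reversed flow, with $s$ and $u$ exchanged. The signs $\lesssim$ and $\asymp$ denote comparison up to constant factors.

Choose a smooth frame $(X,Y_1,Y_2)$ such that
\[
e_u=Y_1+\theta Y_2\in E^u,\qquad e_s=Y_2+\zeta Y_1\in E^s,
\]
where $\theta,\zeta$ are $C^{2-}$ functions with $|\theta|,|\zeta|<1/2$. Write $[X,Y_i]\equiv-\sum_jA_{ji}Y_j$ modulo $X$. Invariance gives $[X,e_\sigma]=-\beta^\sigma e_\sigma+\nu^\sigma X$ for $\sigma=u,s$, where $\nu^\sigma$ is $C^{2-}$ and
\begin{equation}\label{eq:riccati}
\begin{aligned}
\beta^u&=A_{11}+A_{12}\theta,&\qquad X\theta&=A_{21}+(A_{22}-\beta^u)\theta,\\
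\beta^s&=A_{22}+A_{21}\zeta,&X\zeta&=A_{12}+(A_{11}-\beta^s)\zeta.
\end{aligned}
\end{equation}
Put
\[
a(z,t)=\int_0^t\beta^u(\Phi^rz)\,dr,\quad b(z,t)=\int_0^t\beta^s(\Phi^rz)\,dr,\quad G(z,t)=\int_0^te^{b(z,r)}dr,
\]
and $G(z)=G(z,\infty)$. Modulo $X$, the map $D\Phi^t$ multiplies $e_u$ by $e^a$ and $e_s$ by $e^b$. Thus
\begin{equation}\label{eq:dom}
e^{b(z,t)}\lesssim e^{a(z,t)-ct}\qquad(t\ge0).
\end{equation}
More precisely, $D\Phi^te_s=e^be_s+\varsigma X$ with $\varsigma(z,t)=-\int_0^t\nu^s(\Phi^rz)e^{b(z,r)}dr$. For $t\ge0$ we have
\begin{equation}\label{eq:dist}
|e^{b(z,t)}-1|+|\varsigma(z,t)|+|e_sa(z,t)|+|e_sb(z,t)|\lesssim G(z,t).
\end{equation}
For the last two terms, note that the $e_s$-derivative of $\int_0^th\circ\Phi^rdr$ is $\int_0^t(e^be_sh+\varsigma Xh)\,dr$, and integrate $\varsigma Xh$ by parts.

Let $\omega$ be the $1$-form with kernel $E^u$ and $\omega(e_s)=1$. Define $\eta$ on $E^u$ by $\eta(X)=\beta^s$ and $\eta(e_u)=-\omega([e_u,e_s])$. Then $d\omega=\eta\wedge\omega$. Hence, measured by $\omega$, the holonomy of $\cF^u$ along a leafwise path has derivative $\exp\int\eta$. We call this the \emph{holonomy formula}.

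A \emph{chart} is a small smooth disc $\Sigma$ transverse to $X$, with $C^1$ coordinates $(x,y)$ whose horizontal lines lie in leaves of $\cF^u$ and whose vertical lines lie in leaves of $\cF^s$. We take $\omega(\del_y)>0$, changing the sign of $e_s$ if necessary. We always work inside a compact part of a slightly larger chart. Poincar\'e maps between charts have the form $(x,y)\mapsto(\varphi(x),g(y))$. Suppose that a Poincar\'e map is defined on $\{x\}\times I$ with a continuous time $\tau>0$. Then $g'\asymp e^{b(\cdot,\tau)}$, and \eqref{eq:dist} gives
\begin{equation}\label{eq:osc}
\osc_I\tau+\osc_I\log g'\lesssim1+\int_IG((x,y),\tau(y))\,dy.
\end{equation}

\subsection{Conservative and dissipative flows}\label{sec:volume}
Let $m$ be the volume with $m(X,e_u,e_s)=1$. The Jacobian of $\Phi^t$ is $J_t=e^{a(\cdot,t)+b(\cdot,t)}$. By \eqref{eq:dom}, $e^{2b}\lesssim e^{-ct}J_t$, and $\int J_t\,dm=m(M)$. Since $|b|\lesssim t$, there is $q>2$ with $\int e^{qb(\cdot,t)}dm\lesssim e^{-ct/2}$. Therefore
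\begin{equation}\label{eq:Lq}
G\in L^q(m)\quad\text{for some }q>2.
\end{equation}
As $G(\Phi^tz)\asymp G(z)$ for $|t|\le1$, the function $G$ is also integrable on every chart, and hence on almost every vertical segment. The same holds for its counterpart $G^-$ for the reversed flow, on almost every horizontal segment.

We call $\Phi$ \emph{dissipative} if $\limsup_{t\to\infty}t^{-1}\log J_{\pm t}(z)<0$ for almost every $z$ and both signs.

\begin{prp}\label{prp:volume}
Either $\Phi$ is dissipative, or it is Anosov and preserves a smooth volume.
\end{prp}

\begin{proof}
The operators $U_tF=J_t^{1/2}\,F\circ\Phi^t$ form a unitary group on $L^2(m)$. Put $u_t=U_t1$ and
\[
H(t)=\int u_t\,dm=H(-t),\qquad \tilde H(t)=H(t)+\int_0^te^{-cr/2}H(t-r)\,dr.
\]
We have $|Xu_t|\lesssim u_t$, and $|e_su_t|\lesssim u_tG(\cdot,t)$ for $t\ge0$. By \eqref{eq:dom}, $U_{-r}(e^{b(\cdot,r)})\lesssim e^{-cr/2}$, so that $\int u_te^{b(\cdot,r)}dm\lesssim e^{-cr/2}H(t-r)$. Hence $\|e_su_t\|_1\lesssim\tilde H(t)$, and symmetrically $\|e_uu_{-t}\|_1\lesssim\tilde H(t)$.

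On a rectangle in a chart,
\[
\int u_tu_{-t'}\,dx\,dy\le\int\sup_yu_t\,dx\int\sup_xu_{-t'}\,dy.
\]
Bound each supremum by the integral of the function and of its derivative. Since $|Xu_t|\lesssim u_t$, we can average over the slices of a flow box. Summing over a finite cover by flow boxes, we get
\begin{equation}\label{eq:submult}
H(t+t')=\langle u_t,u_{-t'}\rangle\le C_0\tilde H(t)\tilde H(t')\qquad(t,t'\ge0).
\end{equation}

Suppose first that $\inf\tilde H=0$. Choose $T$ with $C_0(1+4/c)\tilde H(T)\le1/e$, and put $\epsilon=\min(c/4,1/T)$. If $H(r)\le Ke^{-\epsilon r}$ on $[0,t]$, then \eqref{eq:submult} gives $H(t+T)\le Ke^{-\epsilon(t+T)}$. So $H$ decays exponentially, and $\Phi$ is dissipative by the Borel--Cantelli lemma.

Suppose now that $\inf\tilde H>0$. Then the time averages of $H$ are bounded away from zero. By the mean ergodic theorem, both averages $T^{-1}\int_0^Tu_{\pm t}\,dt$ converge in $L^2$ to the same $U_t$-invariant function $u\ge0$, and $u\ne0$. The derivative bounds pass to the limit: in the weak sense,
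\[
|e_su|\lesssim Gu,\qquad|e_uu|\lesssim G^-u,\qquad|Xu|\lesssim u.
\]
By \eqref{eq:Lq}, the gradients of $\log(u+\delta)$ are bounded in $L^q$ as $\delta\to0$. The Poincar\'e inequality shows that $u>0$ almost everywhere and $\log u\in W^{1,q}(M)$. As $q>2$, Morrey's inequality shows that $\log u$ is bounded on almost every slice of a flow box. Since $X\log u$ is bounded, $\log u$ is bounded on $M$.

Now $J_t=(u/u\circ\Phi^t)^2$, so $a+b$ is bounded. With \eqref{eq:dom}, this makes $N\Phi$ hyperbolic, so $\Phi$ is Anosov \cite{Do}. It preserves $u^2m$, so it is transitive, and it has Jacobian $1$ at every closed orbit. Hence it preserves a smooth volume \cite{LMM}.
\end{proof}

From now on we assume that $\Phi$ is dissipative.

\subsection{First returns to a rectangle}\label{sec:return}

\begin{lmm}\label{lmm:return}
Let $R=[x_-,x_+]\times I$ be a rectangle in a chart $\Sigma$, and let $\tau:R\to(0,\infty]$ be the first return time to $R$. For every $x\in[x_-,x_+]$,
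\[
\int_IG((x,y),\tau(x,y))\,dy\lesssim1+\int_I\bigl(G(x_-,y)+G(x_+,y)\bigr)\,dy,
\]
with a constant depending only on $\Phi$ and $\Sigma$.
\end{lmm}

\begin{proof}
Fix $x$ and write $z=(x,y)$. Call an integer $n\ge0$ \emph{good} for $z$ if $a(z,n)-a(z,j)\ge c(n-j)/2$ for all integers $0\le j\le n$. If $n$ is the last good integer not exceeding $n'$, then $a(z,n')-a(z,n)\le c(n'-n)/2$. By \eqref{eq:dom}, $e^{b(z,n')}\lesssim e^{b(z,n)-c(n'-n)/2}$. So it suffices to bound the integral of $e^{b(z,n)}$ over the pairs $(y,n)$ with $n$ good and $1\le n<\tau(z)$.

Let $\Psi$ be the flow of $e_u$, and let $\rho>0$ be small. For such a pair, pull the arc $\{\Psi^\xi\Phi^nz:|\xi|\le3\rho\}$ back by one unit of time at each step, sliding it along $\Phi$ to keep it tangent to $e_u$. By induction, its length after $j\le n$ steps is at most $6\rho e^{-cj/4}$, and the total sliding time is $O(\rho)$. Thus the arc is the image of a short horizontal segment $\sigma(y,n)\ni z$ under the flow, with times $n+O(\rho)$. By the holonomy formula, $e^{b(z',n)}\asymp e^{b(z,n)}$ for $z'\in\sigma(y,n)$. Hence the pairs for which $\sigma(y,n)$ meets $\{x_\pm\}\times I$ contribute at most a constant times $\int_IG(x_\pm,y)\,dy$.

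For the remaining pairs, $\sigma(y,n)\subset R$. On these pairs consider
\[
\Theta(y,n,\xi,r)=\Phi^r\Psi^\xi\Phi^n(x,y),\qquad|\xi|,|r|\le\rho.
\]
Its Jacobian in $(y,\xi,r)$ is comparable to $e^{b(z,n)}$, so it suffices to show that $\Theta$ is injective. Suppose that $\Theta(y,n,\xi,r)=\Theta(y',n',\xi',r')$ with $n'\ge n$. Then $\Phi^{n'}(x,y')=\Phi^tz''$ for some $z''\in\sigma(y,n)$ and $t=n+O(\rho)$. If $n'>n$, then $(x,y')$ returns to $R$ at the time $n'-t\in(0,n')$, contradicting $n'<\tau(x,y')$. If $n'=n$, then $(x,y')=z''$ because $\rho$ is small. So $y'=y$, and then $(\xi',r')=(\xi,r)$.
\end{proof}

\subsection{Rigidity of the holonomy}\label{sec:rigid}
We call a rectangle $R=J\times I$ \emph{tame} if $G$ is bounded on $R$. By \eqref{eq:dist}, it is enough that $\int_IG(x,y)\,dy$ be bounded in $x$. On a tame rectangle, the oscillations of $a(\cdot,t)$ and $b(\cdot,t)$ along vertical segments are uniformly bounded.

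Let $R$ be tame, $I=[y_0,y_1]$ and $z_x=(x,y_0)$. For large $t$, slide the curve $\Phi^t(\{x\}\times I)$ along the flow, keeping $\Phi^tz_x$ fixed, until it is tangent to $e_s$. By \eqref{eq:dist}, the flow time $\tau=\tau(x,y,t)$ solves a differential equation in $y$ with right-hand side $O(1+G)$. So it exists and $\tau=t+O(1)$. We obtain an orbit segment $I(x,t)$ of $e_s$, which we parametrize by the $e_s$-time $r\in[0,\ell(x,t)]$. The induced map $\gamma_{x,t}:I\to[0,\ell(x,t)]$ satisfies
\begin{equation}\label{eq:gamma}
\gamma_{x,t}'(y)=e^{b((x,y),\tau)}\omega(\del_y),\qquad\ell(x,t)\asymp e^{b(z_x,t)}.
\end{equation}

For $t'>t$, consider the map $I(x,t)\to I(x,t')$ induced by the flow. By \eqref{eq:dist}, its flow time and the logarithm of its derivative have oscillation $O(\int_t^\infty e^{b(z_x,r)}dr)$, which tends to $0$. Hence $\tau-t$ converges as $t\to\infty$, and $\gamma_{x,t}/\gamma_{x,t}'(y_0)$ converges in $C^1$ to a diffeomorphism $\psi_x$ from $I$ onto an interval. Up to an affine map of the target, $\psi_x$ is compatible with restriction to subsegments and with Poincar\'e maps, since these only shift the parameter of the family $I(x,t)$.

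\begin{prp}\label{prp:rigid}
Let $R=J\times I$ be tame, and let $(k,\kappa)$ be $(1,1)$ or $(2,3/2)$. Suppose that
\begin{equation}\label{eq:series}
\int_0^\infty\!\!\int_Re^{a(z,t)+\kappa b(z,t)}\,dz\,dt<\infty.
\end{equation}
Then, for all $x,x'\in J$, the map $\psi_{x'}\circ\psi_x^{-1}$ is affine if $k=1$, and M\"obius if $k=2$.
\end{prp}

\begin{proof}
For an increasing $C^1$ diffeomorphism $\gamma$ defined on $[y_0,y_1]$, put
\[
D_1(\gamma)=\log\frac{\gamma'(y_1)}{\gamma'(y_0)},\qquad
D_2(\gamma)=\log\frac{\gamma'(y_0)\gamma'(y_1)(y_1-y_0)^2}{(\gamma(y_1)-\gamma(y_0))^2}.
\]
Both are additive under composition. A map is affine, respectively M\"obius, exactly when $D_1$, respectively $D_2$, vanishes on all subintervals. The hypotheses pass to subrectangles, and $D_k(\gamma_{x,n})\to D_k(\psi_x)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\int_J|\del_xD_k(\gamma_{x,n})|\,dx\longrightarrow0.
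\end{equation}
Write $a_j=a(z_x,j)$, $b_j=b(z_x,j)$, $I_j=I(x,j)$, $\ell_j=\ell(x,j)$ and $P_j(x)=e^{a_j+\kappa b_j}$. By \eqref{eq:series}, $\sum_j\int_JP_j\,dx<\infty$.

For a function $v$ on an interval $[0,\ell]$ of bounded length, let $N(v)$ be its uniform distance from the polynomials of degree less than $k$. Suppose that $v$ is bounded in $C^{1/2}$, that $h$ is bounded in $C^{3/2}$, and that $\chi$ is a change of parameter bounded in $C^2$ together with its inverse. Then
\begin{equation}\label{eq:rules}
N(h)\lesssim\ell^\kappa,\qquad N(hv)\le|h(0)|N(v)+O(\ell^\kappa),\qquad N(v\circ\chi)\le N(v)+O(\ell^\kappa).
\end{equation}
For the last rule with $k=2$, note that the best affine approximation of $v$ has slope $O(\ell^{-1/2})$, while $\chi$ is within $O(\ell^2)$ of an affine map.

\emph{Step 1.} We show that, for almost every $x$ and all large $n$,
\begin{equation}\label{eq:step1}
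e^{a_n}N(\eta(e_u)|_{I_n})\lesssim\sum_{j\ge n}P_j,
\end{equation}
with a constant independent of $x$ and $n$. Put $w_1=e_s\theta/(1-\theta\zeta)$ and $w_2=e_u\zeta/(1-\theta\zeta)$. These functions are $C^\alpha$ for every $\alpha<1$, and
\[
[e_u,e_s]=(1-\theta\zeta)\bigl(w_2Y_1-w_1Y_2+[Y_1,Y_2]\bigr).
\]
So $\eta(e_u)$ is a combination of $1$, $w_1$, $w_2$ with $C^{2-}$ coefficients. By \eqref{eq:rules}, it suffices to prove \eqref{eq:step1} for $w_1$ and $w_2$.

Differentiating \eqref{eq:riccati} gives $X(e_s\theta)=(\tr A-2\beta^u-\beta^s)e_s\theta$ up to a $C^{2-}$ function. Also, \eqref{eq:riccati} gives $X\log(1-\theta\zeta)=\tr A-\beta^u-\beta^s$. Hence $Xw_1=-\beta^uw_1+h_1$ with $h_1$ of class $C^{2-}$, that is,
\[
w_1(z)=e^{a(z,t)}w_1(\Phi^tz)-\int_0^te^{a(z,r)}h_1(\Phi^rz)\,dr.
\]
The map $I_j\to I_{j+1}$, its inverse and its flow time are uniformly bounded in $C^2$. Applying the identity along this map and using \eqref{eq:rules}, we get
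\[
N(w_1|_{I_j})\le e^{a_{j+1}-a_j}N(w_1|_{I_{j+1}})+O(\ell_j^\kappa).
\]
Therefore, for $n'>n$,
\[
e^{a_n}N(w_1|_{I_n})\le e^{a_{n'}}N(w_1|_{I_{n'}})+O\Bigl(\sum_{j\ge n}P_j\Bigr).
\]
For each $\alpha<1$, the first term on the right is at most $C_\alpha e^{a_{n'}+\alpha b_{n'}}$. Since $\Phi$ is dissipative and $R$ is tame, $\limsup(a_{n'}+b_{n'})/n'<0$ for almost every $x$. For such $x$, this term tends to $0$ if $\alpha$ is close enough to $1$. This proves the bound for $w_1$.

Symmetrically, $Xw_2=-\beta^sw_2+h_2$ with $h_2$ of class $C^{2-}$. The same argument applies, because $e^{b_j-b_n}\lesssim e^{a_j-a_n}$ for $j\ge n$.

\emph{Step 2.} Put $\Gamma(x,y)=\Phi^{\tau(x,y,n)}(x,y)$. This map is $C^1$, by the implicit function theorem. Regard $V=\del_x\Gamma\in E^u$ as a vector field along $I_n$. By the holonomy formula, $\del_x\log\gamma_{x,n}'=\eta(V)$, and hence $\del_x\ell_n=\int_0^{\ell_n}\eta(V)\,dr$. So $\del_xD_k(\gamma_{x,n})$ equals
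\[
\eta(V)(\ell_n)-\eta(V)(0)\qquad\text{or}\qquad\eta(V)(0)+\eta(V)(\ell_n)-\frac2{\ell_n}\int_0^{\ell_n}\eta(V)\,dr
\]
for $k=1$ or $k=2$, respectively. In both cases $|\del_xD_k(\gamma_{x,n})|\le4N(\eta(V))$.

Write $V=\xi_1e_u+\xi_2X$. Modulo $e_s$, the field $V$ is transported by the flow of $e_s$. Thus $(\xi_1,\xi_2)$ solves a linear differential equation in $r$ whose coefficients are components of $[e_s,e_u]$ and $[e_s,X]$, and so are bounded in $C^{1/2}$. Since $[e_s,X]\in E^s$, the equation for $\xi_1$ does not involve $\xi_2$. Initially $V(0)=D\Phi^n\del_x$, so
\[
\|\xi_1\|_{C^{3/2}}\lesssim e^{a_n},\qquad\|\xi_2\|_{C^{3/2}}\lesssim\sum_{j\le n}e^{a_j}.
\]
As $\eta(V)=\xi_1\eta(e_u)+\xi_2\beta^s$, \eqref{eq:rules} and \eqref{eq:step1} give, for almost every $x$,
\[
|\del_xD_k(\gamma_{x,n})|\lesssim\sum_{j\ge n}P_j+\sum_{j\le n}e^{a_j+\kappa b_n}.
\]
Put $\mu=\kappa/(1+\kappa)$. For $j\le n$, \eqref{eq:dom} gives
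\[
e^{a_j+\kappa b_n}=P_j^{1-\mu}P_n^\mu\,e^{\mu(b_n-b_j)-\mu(a_n-a_j)}\lesssim(P_j+P_n)e^{-\mu c(n-j)}.
\]
Since $\sum_j\int_JP_j\,dx<\infty$, \eqref{eq:goal} follows.
\end{proof}

\subsection{Closed orbits}\label{sec:closed}
Let $p$ be a closed orbit. Take a chart $\Sigma$ meeting $p$ only at the origin, with $y$ equal to arc length on the axis $x=0$. Near the origin, the first return map is $f(x,y)=(\varphi(x),g(y))$. The map $g$ is $C^2$, because the leaves of $\cF^s$ are. Put $a(p)=\log\varphi'(0)$ and $b(p)=\log g'(0)$. By \eqref{eq:dom}, $a(p)>b(p)$.

The aim of this subsection is the following proposition.

\begin{prp}\label{prp:closed}
If $b(p)\ge0$, then the leaf of $\cF^s$ through $p$ is compact.
\end{prp}

The three lemmas below concern the side $y>0$. By reflection they also apply to the side $y<0$.

\begin{lmm}\label{lmm:repel}
There is no $\delta>0$ such that $g(y)>y$ on $(0,\delta]$.
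\end{lmm}

\begin{proof}
Suppose there is. Then $a(p)>b(p)\ge0$. For small $x_0$ and $\delta$, the backward returns of $Q=(-x_0,x_0)\times[0,\delta]$ to $\Sigma$ are given by $f^{-1}$, and they converge uniformly to the origin. So every other point of $Q$ has a rectangular neighborhood in $Q$ which no orbit meets twice. We may take its vertical sides so that $G$ is integrable on them. It is then tame, by Lemma \ref{lmm:return}. It satisfies \eqref{eq:series} with $\kappa=1$, since $(z,t)\mapsto\Phi^tz$ is injective on it with Jacobian comparable to $J_t$. By compactness, Proposition \ref{prp:rigid} applies with $k=1$ to every rectangle in $Q$ that avoids the origin.

Apply it to $[x,\varphi(x)]\times[0,\delta]$ for a small $x>0$, and put $\psi=\psi_x$. As $f$ carries the left side to the right side near $y=0$, the map $\psi$ conjugates $g$ to an affine map. Thus $\psi\circ g=e^{b(p)}\psi$, and $b(p)>0$ because $g$ is not the identity. Next apply it to $[0,x]\times[y_0,g(y_0)]$ for a small $y_0>0$. Then $\psi_0$ agrees with $\psi$ up to an affine map, so
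\begin{equation}\label{eq:psi0}
\psi_0'(g(y_0))\,g'(y_0)=e^{b(p)}\psi_0'(y_0).
\end{equation}

Put $z=(0,y_0)$. The ends of $\{0\}\times[y_0,g(y_0)]$ are $z$ and $f(z)$. So the arc $I(0,t)$ joins $\Phi^tz$ to a point $\Phi^{t+T(t)}z$, and $T(t)$ converges to some $T\in\RR$. By \eqref{eq:gamma},
\[
e^{b(\Phi^tz,T(t))}=\gamma_{0,t}'(g(y_0))\,g'(y_0)/\gamma_{0,t}'(y_0).
\]
With \eqref{eq:psi0}, this gives $b(\Phi^tz,T)\to b(p)$. In particular $T\ne0$.

The orbit segment from $\Phi^tz$ to $\Phi^{t+T(t)}z$ and the arc $I(0,t)$ form a loop which is freely homotopic to $p$ in the leaf of $\cF^s$. The length of the arc tends to $0$. Hence the holonomy formula for $\cF^s$ gives $a(\Phi^tz,T)\to a(p)$.

It follows that $a(z,t)/t\to a(p)/T$ and $b(z,t)/t\to b(p)/T$. As $a(p)>b(p)$, \eqref{eq:dom} forces $T>0$. Then $b(z,t)\to+\infty$, contradicting $G(z)<\infty$.
\end{proof}

In the next two lemmas we suppose that
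\begin{equation}\label{eq:neutral}
g'(0)=1\quad\text{and}\quad g(y)<y\ \text{ on }(0,\delta_0].
\end{equation}
Since $a(p)>0$, we may assume that $\varphi'>\lambda>1$ on $[-x_0,x_0]$, with $x_0$ and $\delta_0$ small. A \emph{box} is a rectangle $Q=[x_-,x_+]\times[0,\delta]$ with $-x_0<x_-<0<x_+<x_0$ and $\delta<\delta_0$. All backward returns of its bottom to $\Sigma$ lie in the bottom. We call $Q$ \emph{nice} if the backward orbit of its top misses $[x_-,x_+]\times(0,\delta)$. A nice box stays nice if we make it narrower or replace $\delta$ by $g(\delta)$. We call $x$ \emph{generic} if $\int_0^{\delta_0}G(x,y)\,dy<\infty$; almost every $x$ is generic.

\begin{lmm}\label{lmm:nice}
Under \eqref{eq:neutral}, there is a nice box.
\end{lmm}

\begin{proof}
Choose $y_0\in(0,\delta_0)$ such that $G^-$ is integrable, and hence bounded, on $[-x_0,x_0]\times\{y_0\}$. Put $\delta=g^n(y_0)$. The map $f^{-n}$ sends $[-x_0,x_0]\times\{\delta\}$ to a part of that segment of length $O(\lambda^{-n})$. So the abscissae of all later backward crossings of $\Sigma$ form a set of measure $O(\lambda^{-n})$. For large $n$, we can choose generic $x_-<0<x_+$ outside this set. Let $Q$ be the resulting box and $\sigma$ its top. At negative times, the orbit of $\sigma$ avoids the vertical sides of $Q$.

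If no point of $\sigma$ returns to $Q$ in the past, then $Q$ is nice. Otherwise, the first backward return time is finite and continuous on a non-empty open subset of $\sigma$, since the sides are avoided. It is bounded on each component, by \eqref{eq:osc} for the reversed flow, so this subset is all of $\sigma$. Thus the first backward return of $\sigma$ is a horizontal segment $\sigma'$, at some height $y'$. If $y'=0$ or $y'=\delta$, then $Q$ is nice. Assume that $0<y'<\delta$.

Let $(x',y')\in\sigma'$ be the point whose first return to $Q$ is $(0,\delta)$. Clearly $x'\ne0$. Let $(y'',y']$ be the largest interval of positive heights such that the first return to $Q$ is defined and continuous on $\{x'\}\times(y'',y']$. By Lemma \ref{lmm:return} and \eqref{eq:osc}, the return time has a finite limit at $y''$. At that time $(x',y'')$ reaches a point $(0,\delta')$ with $\delta'<\delta$. Moreover $\delta'>0$, as $(x',y'')\notin p$.

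The orbit of $(x',y'')$ does not meet $Q$ earlier. Indeed, its first such point would lie on $\sigma$, because the orbits just above it miss $Q$ at that time. Then $(x',y'')$ would belong to $\sigma'$, which is false. So if $y''>0$ the interval could be extended. Hence $y''=0$.

Thus a short segment of the bottom around $(x',0)$ has as its first return a horizontal segment around $(0,\delta')$. The backward orbit of the latter meets $Q$ only in the bottom. It is therefore the top of a nice box.
\end{proof}

\begin{lmm}\label{lmm:neutral}
Condition \eqref{eq:neutral} is impossible.
\end{lmm}

\begin{proof}
Fix generic $x_\pm$ such that $Q=[x_-,x_+]\times[0,\delta]$ is nice for arbitrarily small values of $\delta$. Put
\[
E=\{x\in[x_-,x_+]:\varphi(x)\notin[x_-,x_+]\},\qquad R=E\times(0,\delta),
\]
and let $\tau_R$ be the first return time to $R$.

Let $x\in E$. The forward orbit of $\{x\}\times(0,\delta)$ avoids the top and the bottom of $Q$. By Lemma \ref{lmm:return} and \eqref{eq:osc}, this segment either never returns to $Q$, or has a continuous first return. In the second case it returns at heights in $(g(\delta),\delta)$, since any lower point of $Q$ is the $f$-image of a point of $Q\setminus R$. It then moves by $f$ until it lands in $R$, or forever if it has returned to the axis $x=0$. During this motion its successive intervals of heights are disjoint. Together with Lemma \ref{lmm:return}, this gives
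\begin{equation}\label{eq:excursion}
\int_0^\delta G((x,y),\tau_R(x,y))\,dy\lesssim1,
\end{equation}
uniformly in $x$ and $\delta$.

By \eqref{eq:osc}, the first return map to $R$ has uniformly bounded distortion on each vertical segment. The image of such a segment has length at most $\max_{0\le y\le\delta}(y-g(y))$, which is $o(\delta)$. So we can fix $\delta$ such that the vertical derivative of this map is at most $1/2$.

By \eqref{eq:dist} and \eqref{eq:excursion}, $G(z,\tau_R(z))$ is bounded on $R$, and so is $e^{b(z,t)}$ for $0\le t\le\tau_R(z)$. Let $j(z,t)$ be the number of returns of $z$ to $R$ during $(0,t]$. Then $e^{b(z,t)}\lesssim2^{-j(z,t)}$. Summing over the returns, we see that $G$ is bounded on $R$, and hence on its closure by lower semicontinuity. The map $(z,t)\mapsto\Phi^tz$ is injective on each set $\{j(z,t)=j\}$. Therefore
\[
\int_0^\infty\!\!\int_Re^{a+3b/2}\,dz\,dt=\int_0^\infty\!\!\int_RJ_t\,e^{b/2}\,dz\,dt\lesssim\sum_{j\ge0}2^{-j/2}m(M)<\infty.
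\]

So Proposition \ref{prp:rigid} applies with $k=2$ to $[\varphi^{-1}(x_+),x_+]\times[0,\delta]$. As $f$ carries the left side into the right side, $\psi=\psi_{x_+}$ conjugates $g$ to a M\"obius map. By \eqref{eq:neutral}, $\psi\circ g=\psi/(1+K\psi)$ with $K>0$. Since $\psi$ is a $C^1$ diffeomorphism, $(y-g(y))/y^2$ has a positive limit as $y\to0+$. Since $g$ is $C^2$, this means that $g''(0)<0$. Then $p$ is repelling on the side $y<0$, contradicting Lemma \ref{lmm:repel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:closed}]
By Lemma \ref{lmm:repel}, no fixed point of $g$ is repelling on either side. So if fixed points accumulate at $0$ from one side, then $g$ is the identity near $0$ on that side. If they do not, then $0$ attracts on that side, and $g'(0)=1$ because $b(p)\ge0$. This is excluded by Lemma \ref{lmm:neutral}. Thus $g$ is the identity near $0$, for every closed orbit with $b\ge0$.

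Let $W$ be the union of the closed orbits with $b=0$ in the leaf of $p$ which are freely homotopic to $p$ in that leaf. We have just seen that $W$ is open in the leaf. All these orbits have $a=a(p)$, so their periods are bounded by \eqref{eq:dom}. Any sequence of them therefore has a subsequence converging in $M$ to a closed orbit $p'$ with $b(p')=0<a(p')$. Since $a(p')>0$, the closed orbits of bounded period near $p'$ lie in the local leaf of $\cF^s$ through $p'$. There they belong to an annulus of closed orbits around $p'$. So $p'\subset W$, and $W$ is compact in the leaf topology. Hence $W$ is the whole leaf.
\end{proof}

\subsection{Compact leaves and the end of the proof}\label{sec:end}
Let $T$ be a compact leaf of $\cF^u$; it is a torus. No closed orbit in $T$ has $a>0$. Otherwise it would be repelling in $T$, and the Poincar\'e--Bendixson theorem would give another closed orbit which attracts on one side in $T$. This contradicts Lemma \ref{lmm:repel} for the reversed flow. An ergodic measure on the surface $T$ with $\int\beta^u>0$ would be carried by a repelling closed orbit. Hence every invariant probability measure on $T$ has $\int\beta^u\le0$, and so $\int\beta^s\le-c$.

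Thus the compact leaves of $\cF^u$ are normally attracting, and those of $\cF^s$ are normally repelling. We call them the \emph{attracting} and \emph{repelling tori}. For each foliation, they are isolated and their union is closed \cite{Hae}, so they are finite in number. Let $\Lambda$ be the complement of the basins $W^s(T)$ of the attracting tori and $W^u(T')$ of the repelling tori. It is compact and invariant. By Proposition \ref{prp:closed} and its reverse, all closed orbits in $\Lambda$ are hyperbolic saddles.

We use Theorem B of \cite{AR} in the following form. \emph{Let a compact invariant subset of the non-wandering set of a non-singular $C^2$ flow on a three-manifold have a dominated splitting, and suppose that all its closed orbits are hyperbolic saddles. Then it is the union of a hyperbolic set and finitely many normally hyperbolic tori carrying irrational flows.} Such tori would be leaves of $\cF^u$ or $\cF^s$, so $\Lambda$ contains none. Hence $\int\beta^s<0<\int\beta^u$ for every invariant probability measure on $\Lambda$, and $\Lambda$ is hyperbolic. The next two propositions complete the proof of Theorem \ref{thm:main}.

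\begin{prp}
If there is no compact leaf, then $\Phi$ is Anosov and its splitting is $C^\infty$.
\end{prp}

\begin{proof}
Here $\Lambda=M$, so $\Phi$ is Anosov and $e^b$ decays exponentially. Every rectangle $R$ is tame, and $\int_RJ_t\,dz$ is bounded in $t$. So Proposition \ref{prp:rigid} applies with $k=2$.

The leaves of $\cF^s$ and $\cF^u$ are uniformly $C^\infty$. The function $\log\psi_x'$ is a sum of one-step terms whose derivatives along the leaf decay geometrically. So the maps $\psi_x$ are uniformly $C^\infty$ in the arc length of the vertical segments. Fix $x_1$ and consider the $C^1$ submersion $(x,y)\mapsto\psi_{x_1}(y)$ on $R$. It is constant on horizontal segments. On each vertical segment it is $\psi_x$ followed by a M\"obius map from a compact family. By Journ\'e's lemma \cite{Jo}, a function which is uniformly $C^\infty$ along two transverse foliations with uniformly $C^\infty$ leaves is $C^\infty$. Hence $E^u$ is $C^\infty$, and by symmetry so is $E^s$.
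\end{proof}

\begin{prp}
If there is a compact leaf, then $\Phi$ is a finite union of $\TT^2\times I$-models.
\end{prp}

\begin{proof}
Reversing time if necessary, let $T$ be an attracting torus, and let $\cU$ be a component of $W^s(T)\setminus T$. Averaging along the flow, we find a closed continuous form $\eta_T$ on $T$, cohomologous to $\eta|_T$, with $\eta_T(X)<0$. In particular $\eta|_T$ is not exact. So the holonomy group of $T$, an abelian group of $C^{3/2}$ germs, contains a hyperbolic contraction $h_0$. The limit of $h_0^n/h_0'(0)^n$ is a $C^1$ linearization of $h_0$. It linearizes the whole group, since a $C^1$ germ commuting with a linear contraction is linear.

Hence $T$ has a $C^1$ collar $T\times[0,\epsilon]$ in $T\cup\cU$ on which $E^u=\ker(dr-r\eta_T)$. For small $\epsilon$, we have $Xr<0$ where $r>0$. The closed form $\Omega^u=dr/r-\eta_T$ has kernel $E^u$, so it is invariant under the flow and under holonomy. We extend it to $\cU$ by the flow, and write $\Omega^u=h\omega$. Then $h(\Phi^tz)=e^{-b(z,t)}h(z)$.

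We claim that no point of $\cU$ has its $\alpha$-limit set in $\Lambda$. Otherwise, the shadowing lemma gives a closed saddle orbit $p$ whose unstable manifold meets the open set $\cU$. Take a closed curve $\gamma$ in this unstable manifold which is homotopic there to $p$ and meets $\cU$. We may assume that $\gamma$ misses the collar. The orbit of $\gamma$ stays in the complement of the basins of the repelling tori. All invariant probability measures on this compact set have $\int\beta^s<0$, so $b(z,t)\to-\infty$ uniformly for $z\in\gamma$.

Let $\gamma'$ be a component of $\gamma\cap\cU$. By the holonomy formula, $|h|$ is bounded away from zero on $\gamma'$. Since $h$ is bounded on $\{r=\epsilon\}$, the points of $\gamma'$ reach this torus in bounded time. So $\gamma'$ is closed, and $\gamma'=\gamma$. Then the holonomy of $\cF^u$ along $\gamma$ preserves $\Omega^u$ and has derivative $1$. This contradicts $b(p)<0$ and proves the claim.

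Every point of $\cU$ therefore lies in the basin of a repelling torus $T'$, which is the same for all points by connectedness. The same argument for the reversed flow shows that $\cU$ is a component of $W^u(T')\setminus T'$. It also provides a collar of $T'$ and a closed form $\Omega^s$ on $\cU$ with kernel $E^s$. The closure of $\cU$ is $T\cup\cU\cup T'$. Hence the union of all the basins is closed, so it is $M$, and the tori cut $M$ into such pieces.

Extend $r$ to a $C^1$ function from the piece onto $[0,1]$, such that $Xr<0$ on $\cU$ and $1-r$ is the collar coordinate near $T'$. As $\cF^s$ is transverse to $T$, the form $\Omega^s$ extends by holonomy to $T$, where it does not vanish. Likewise $\Omega^u$ extends to $T'$. So
\[
\omega_1=\frac{dr}r-\Omega^u,\qquad\omega_2=-\frac{dr}{1-r}-\Omega^s
\]
are closed continuous forms on the whole piece. The form $dr\wedge\omega_1\wedge\omega_2$ does not vanish on $\cU$, because $Xr\ne0$. It does not vanish on $T$, because there $\omega_1(X)<0$, $\omega_2(X)=0$ and $\omega_2|_T\ne0$. The same holds on $T'$ by symmetry. Thus the periods of $(\omega_1,\omega_2)$ form a lattice $L$. Primitives $x,y$ of these forms, together with $r$, give a $C^1$ diffeomorphism of the piece onto $(\RR^2/L)\times[0,1]$. In these coordinates the splitting is \eqref{eq:model}.
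\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:example}

Take a hyperbolic automorphism of $\TT^2$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$, written as $(\lambda x,\lambda^{-1}y)$ near the origin. Choose $\epsilon>0$ so small that $\mu_+=1+\epsilon$ and $\mu_-=\lambda^{-1}-\epsilon$ satisfy
\begin{equation}\label{eq:choice}
\mu_->0,\qquad\mu_+\mu_-^{-\alpha}<\lambda.
\end{equation}

Let $\chi\ge0$ be a smooth even bump function with small support, non-increasing in $|x|$, with $\chi(0)=1$. Let $h$ be a smooth odd function with small support, such that $h'(0)=\mu_+-\lambda^{-1}$ and $h'\ge-\epsilon$. We require $h'$ to be non-increasing on some interval $[0,y_1]$ and non-positive beyond it. Such $h$ exists if $y_1$ is small enough. Modify the automorphism near the origin to
\[
f(x,y)=(\lambda x,\ \lambda^{-1}y+\chi(x)h(y)).
\]
Its vertical derivative $\nu=\lambda^{-1}+\chi h'$ lies in $[\mu_-,\mu_+]$. So $f$ is a $C^\infty$ diffeomorphism, and the origin is a hyperbolic source.

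Suppose that a periodic point $(x,y)$ has $\nu\ge1$. Then $\nu\ge1$ on the rectangle $[-|x|,|x|]\times[-|y|,|y|]$, which is therefore mapped into itself by $f^{-1}$. The backward orbit of $(x,y)$ converges to the origin, so $(x,y)$ is the origin. Thus all other periodic points are hyperbolic saddles.

The vertical line field is smooth and invariant. Put $\nu_j=\prod_{i=1}^j\nu\circ f^{-i}$ and $v=\chi'h/\nu$. The line field spanned by $(1,\theta)$, where
\[
\theta=\sum_{n\ge1}\theta_n,\qquad\theta_n=\lambda^{-n}\nu_n\cdot v\circ f^{-n},
\]
is invariant and is expanded by the factor $\lambda>\mu_+$. So the splitting is dominated.

Domination gives $\|Df^{-j}\|\lesssim\nu_j^{-1}$ at each point. The chain rule then gives
\[
\|D^2f^{-j}\|\lesssim\sum_{i\le j}\frac{\nu_i}{\nu_j}\,\nu_i^{-2}\le j\,\nu_j^{-1}\mu_-^{-j}.
\]
For $j\le n$ we have $\nu_n/\nu_j\le\mu_+^n$ and $\nu_j^{-1}\le\mu_-^{-n}$. Hence
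\[
\|\theta_n\|_{C^1}\lesssim n(\mu_+/\lambda)^n,\qquad\|\theta_n\|_{C^2}\lesssim n^2(\mu_+/\lambda)^n\mu_-^{-n}.
\]
By interpolation, $\|\theta_n\|_{C^{1+\alpha}}\lesssim n^2(\mu_+\mu_-^{-\alpha}/\lambda)^n$. This is summable by \eqref{eq:choice}, so $\theta$ is $C^{1+\alpha}$.

The suspension of $f$ is therefore a non-degenerate $\PA$ flow with $E^s$ of class $C^\infty$ and $E^u$ of class $C^{1+\alpha}$. It has a hyperbolic repelling closed orbit. Neither an Anosov flow nor a union of $\TT^2\times I$-models has such an orbit. \qed

\end{document}
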